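\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\C{{\mathcal C}}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title[Martin boundary of a killed random walk in a cone]{Martin boundary of a killed
non-centered random walk in a convex cone: an elementary proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martin kernel, random walk, cone, exit time, renewal function}
\subjclass{60J45, 31C05, 60J10, 60J50}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Ignatiouk-Robert on the limits of
the Martin kernel of a random walk on $\Z^d$ with non-zero drift, killed when it leaves a
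convex cone. Deleting one block of steps from a trajectory bounds the kernel from below by
the ladder height renewal function, and Fatou's lemma gives the matching upper bound. For
cones with $C^1$ boundary, an explicit quadratic submartingale shows that the theorem
applies in every direction.
\end{abstract}
\maketitle

\section{Introduction.}

We start with the notions needed to state the problem. Let $(Z(t))$ be an irreducible
transient sub-stochastic Markov chain on a set $E\subset\Z^d$ containing $0$, with
transition matrix $P$ and $t$-step transition probabilities $p_t(x,y)$. Its Green function
and its Martin kernel are
\[
G(x,y)=\sum_{t\geq 0}p_t(x,y)\quad\text{and}\quad K(x,y)=\frac{G(x,y)}{G(0,y)},
\qquad x,y\in E .
\]
A sequence $(y_n)$ going to infinity in $E$ tends to a point of the Martin boundary when
the functions $K(\cdot,y_n)$ have a pointwise limit. Every non-negative harmonic function,
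that is, every solution $h\geq0$ of $Ph=h$, is a mixture of such limits; see
Doob~\cite{Doob} and Woess~\cite{Woess}.

For a random walk with drift on the whole lattice, Ney and Spitzer~\cite{NS} showed that
there is one limit for each direction. Walks killed outside a half-space or a quadrant were
treated by Ignatiouk-Robert~\cite{IR-half} and by Ignatiouk-Robert and Loree~\cite{IL}.
Their arguments require invariance under lattice translations along the faces of the domain.
In more general convex cones, Duraj~\cite{Duraj} constructed a family of harmonic
functions, and the centered case was studied by Duraj, Raschel, Tarrago and
Wachtel~\cite{DRTW}.

The subject of this paper is the result of Ignatiouk-Robert~\cite{IR} for a non-centered
walk in an arbitrary convex cone. It identifies the limit of $K(\cdot,y_n)$ in each
direction, interior or on the boundary, for which the associated twisted walk has an exit
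time of infinite mean. It also shows that all directions are of this kind when the boundary
of the cone is $C^1$. The proof in~\cite{IR} uses a ratio limit theorem obtained from a
Bernoulli part decomposition, the ladder height theory and the large deviation estimates
of~\cite{IR-ladder}, and the harmonic function of Denisov and Wachtel~\cite{DW} for centered
walks in cones. A later Fourier-analytic proof~\cite{IR-Green} gives the exact asymptotics
of $G$ and does not need convexity, but it is restricted to interior directions. For a drift
along an axis of the quadrant, the exit time and local limit theorems have recently been
studied by Nguyen and Wachtel~\cite{NW}.

We prove the results of~\cite{IR} on walks in cones (Theorems~4, 5 and~6 of that paper)
under their original hypotheses. The proofs use only the Markov property and textbook
inequalities. The intermediate Theorems~1--3 of~\cite{IR}, which are stated for a wider
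class of Markov chains, are not used, and we do not reprove them in that generality. The
argument runs as follows.

i) Cutting a trajectory at its ladder times shows that the renewal function $V$ of the
ladder height process satisfies $V=PV+1/\E_0(\tau)$, where $\tau$ is the exit time. The
function $V$ and its properties are due to Ignatiouk-Robert~\cite{IR-ladder}. Our derivation
discounts time, as Chaumont and Doney~\cite{CD} do in dimension one.

ii) A long trajectory from $0$ to $y$ contains many blocks of steps with sum $x$. If one of
them is deleted and the starting point is moved to $x$, the new trajectory still ends at
$y$, and it stays in $x+E$ up to the place of the deletion. This gives
$\liminf_nK(\cdot,y_n)\geq V$ directly. Translating the initial part of a trajectory is also
the mechanism of the ratio limit theorem of~\cite{IR}, which builds on~\cite{FM,IR-half},
and counting patterns to obtain ratio limits is familiar from Kesten~\cite{Kesten}. The
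additional point here is to keep track of the time spent in $x+E$. Because of this we never
have to prove beforehand that the limits of $K$ are harmonic, and no Riesz decomposition is
needed.

iii) When $V$ is harmonic, Fatou's lemma turns this lower bound into a limit. Bertoin and
Doney~\cite{BD} argue in the same way for ratios of survival probabilities.

iv) Step ii) requires that $G(0,y_n)$ is not exponentially small. In the direction of the
drift this follows by pushing the walk into the cone and letting it follow its mean, a
device also used by Garbit and Raschel~\cite{GR}. As in~\cite{IR}, the other directions are
reached by an exponential change of measure.

v) For a $C^1$ cone we show that $\E_0(\tau)=\infty$ by optional stopping of a function of
quadratic growth. This is also the scheme of~\cite{IR}, and for Brownian motion the method
goes back to Burkholder~\cite{Burkholder}. In place of the harmonic function of~\cite{DW} we
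use the explicit function $(\nu\cdot z)_+^2-\delta^2\|z\|^2$, where $\nu$ is normal to the
cone.

\section{Main Results}

Let $(X(t))$ be a random walk on $\Z^d$ with step distribution $\mu$, started at $x$ under
$\P_x$. Given a cone $\C\subset\R^d$, put
\[
E=\C\cap\Z^d,\qquad \tau=\inf\{t\geq0:X(t)\notin\C\}.
\]
The killed walk $Z(t)$ equals $X(t)$ for $t<\tau$ and a cemetery state $\vartheta$
afterwards. From now on $P$, $p_t$, $G$ and $K$ refer to $(Z(t))$. The hypotheses are those
of~\cite{IR}:
\begin{enumerate}
\item[(B0)] $\C$ is the closure of a non-empty open convex cone with vertex $0$.
\item[(B1)] $(Z(t))$ is transient. There are $\kappa_0>0$ and a finite subset
${\mathcal E}_0$ of the support of $\mu$ such that any two points $x\neq y$ of $E$ are joined
by a path in $E$ made of at most $\kappa_0\|y-x\|$ steps from ${\mathcal E}_0$.
\item[(B2)] $R(\alpha)=\sum_x e^{\alpha\cdot x}\mu(x)$ is finite on a neighborhood of
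$D=\{\alpha:R(\alpha)\leq1\}$.
\item[(B3)] The drift $m=\sum_x x\mu(x)$ is not zero.
\end{enumerate}
Since $0\in D$, condition (B2) implies the following one, which will often be enough:
\begin{enumerate}
\item[(B2')] $R$ is finite on a neighborhood of $0$.
\end{enumerate}
By (B0) we have $E+E\subset E$. By (B1) there is $c>0$ such that
\be\label{comm}
\text{for all $x,y\in E$ there is $t\geq0$ with }\quad p_t(x,y)\geq e^{-c\|y-x\|}.
\ee

The ladder times are $t_0=0$ and $t_{k+1}=\inf\{t>t_k:X(t)\notin X(t_k)+E\}$, with
$t_{k+1}=\infty$ if $t_k=\infty$. The \emph{ladder height process} is $H(k)=X(t_k)$ if
$t_k<\tau$, and $H(k)=\vartheta$ otherwise. It is a Markov chain whose transition operator on
$E$ is
\[
P_H\varphi(x)=\E_x\bigl(\varphi(X(t_1));\,t_1<\tau\bigr).
\]
The \emph{renewal function} is its mean lifetime,
\be\label{defV}
V(x)=\sum_{k\geq0}\P_x(t_k<\tau)=\sum_{k\geq0}P_H^k\1(x),\qquad x\in E.
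\ee
Lemma~\ref{lemV} below shows that $V$ is finite, and that $\E_x(\tau)$ is infinite either for
all $x\in E$ or for none. We first state a ratio limit theorem.

\begin{theorem}\label{th1}
Assume (B0), (B1) and (B2'). Let $y_n\in E$ satisfy $\|y_n\|\to\infty$ and
\be\label{subexp}
\liminf_{n\to\infty}\frac{1}{\|y_n\|}\log G(0,y_n)\geq0 .
\ee
Then $\liminf_nK(x,y_n)\geq V(x)$ for all $x\in E$. If in addition $\E_0(\tau)=\infty$, then
$\lim_nK(x,y_n)=V(x)$ for all $x\in E$.
\end{theorem}

Section~\ref{s3} contains the proof.

To state the main theorem, let $S$ be the unit sphere and $S_+=S\cap\C$. Under (B0)--(B3) the
map $\alpha\mapsto\nabla R(\alpha)/\|\nabla R(\alpha)\|$ is a homeomorphism from
$\partial D=\{R=1\}$ onto $S$ (see~\cite{Hennequin,NS}). This classical fact serves only to
define its inverse $q\mapsto\alpha(q)$. For $\alpha\in\partial D$, the \emph{twisted walk}
has the step distribution $\mu_\alpha(x)=e^{\alpha\cdot x}\mu(x)$, and the objects attached
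to it carry the index $\alpha$. Set
\[
S_+^\infty=\{q\in S_+:\E_0(\tau_{\alpha(q)})=\infty\},\qquad
k_q(x)=e^{\alpha(q)\cdot x}\,V_{\alpha(q)}(x).
\]

\begin{theorem}[{\cite[Theorem 4]{IR}}]\label{th2}
Assume (B0)--(B3) and let $q\in S_+^\infty$. Then
\begin{enumerate}
\item $k_q(x+y)\geq e^{\alpha(q)\cdot x}k_q(y)$ for all $x,y\in E$;
\item $k_q$ is finite, strictly positive and harmonic for $(Z(t))$;
\item whenever $y_n\in E$, $\|y_n\|\to\infty$ and $y_n/\|y_n\|\to q$,
\be\label{limit}
\lim_{n\to\infty}K(x,y_n)=k_q(x),\qquad x\in E.
\ee
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{s4}. The last two theorems concern smooth cones. We write
$\partial S_+$ for the boundary of $S_+$ in $S$.

\begin{theorem}[{\cite[Theorem 5]{IR}}]\label{th3}
Assume (B0), (B1), (B2') and (B3). If $\partial S_+$ is $C^1$ and $m\in\C$, then
$\E_x(\tau)=\infty$ for all $x\in E$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6]{IR}}]\label{th4}
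Assume (B0)--(B3) and let $\partial S_+$ be $C^1$. Then $S_+^\infty=S_+$, and the
conclusions of Theorem~\ref{th2} hold for every $q\in S_+$.
\end{theorem}

Their proofs occupy Sections~\ref{s5} and~\ref{s6}.

\section{Proof of Theorem~\ref{th1}.}\label{s3}

The first lemma collects the properties of the renewal function.

\begin{lemma}\label{lemV}
Under (B0) and (B1), $V$ is finite, $V\geq V(0)=1$, and for all $x,u\in E$,
\[
V(x+u)\geq V(x),\qquad \E_x(\tau)=V(x)\,\E_0(\tau),\qquad V(x)=PV(x)+\frac1{\E_0(\tau)} .
\]
In particular, $V$ is harmonic when $\E_0(\tau)=\infty$.
\end{lemma}

\begin{proof}
For $0<\lambda<1$ let
\[
g_\lambda(x)=\E_x\Bigl(\sum_{0\leq t<\tau}\lambda^t\Bigr),\qquad
V_\lambda(x)=\sum_{k\geq0}\E_x\bigl(\lambda^{t_k};\,t_k<\tau\bigr).
\]
If $t_k<\tau$, then $X(t_k)+E\subset E$, so that $t_{k+1}\leq\tau$. Hence the intervals
$[t_k,t_{k+1})$ with $t_k<\tau$ partition $[0,\tau)$. Given the past up to a finite $t_k$,
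the length $t_{k+1}-t_k$ is distributed as $\tau$ under $\P_0$. Therefore
\[
g_\lambda(x)=V_\lambda(x)\,g_\lambda(0).
\]
Conditioning on the first step gives $g_\lambda=1+\lambda Pg_\lambda$. Also
$g_\lambda(x+u)\geq g_\lambda(x)$, since a path in $E$ remains in $E$ when translated by $u$.
Dividing by $g_\lambda(0)$, we get
\[
V_\lambda(0)=1,\qquad V_\lambda=\lambda PV_\lambda+1/g_\lambda(0),\qquad
V_\lambda(x+u)\geq V_\lambda(x).
\]
As $\lambda\uparrow1$ we have $V_\lambda\uparrow V$ and $g_\lambda(x)\uparrow\E_x(\tau)$, and
the stated relations follow by monotone convergence. Finally, $PV\leq V$ gives
$p_t(0,x)V(x)\leq V(0)=1$ for every $t$, so $V(x)<\infty$ by~\eqref{comm}.
\end{proof}

The second lemma is the main step.

\begin{lemma}\label{lemcut}
Assume (B0), (B1) and (B2'). For $x\in E$, $r\in\N$ and $0<\eps<1$, there are $C,\theta>0$
such that
\be\label{cut}
\sum_{t\geq0}\P_x\bigl(Z(t)=y,\ t_1>r\bigr)\geq(1-\eps)\,G(0,y)-Ce^{-\theta\|y\|},
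\qquad y\in E.
\ee
\end{lemma}

\begin{proof}
By (B1) there is $\ell\geq1$ with $a=\P_0(X(\ell)=x)>0$. Divide the steps after time $r$ into
consecutive blocks of length $\ell$, and let
\[
A_j=\bigl\{X(r+j\ell)-X(r+(j-1)\ell)=x\bigr\},\qquad j\geq1 .
\]
These events are independent and have probability $a$. We claim that
\be\label{delete}
\P_0\bigl(Z(t)=y,\ A_j\bigr)\leq a\,\P_x\bigl(Z(t-\ell)=y,\ t_1>r\bigr)
\quad\text{if } r+j\ell\leq t .
\ee
To see this, let $X$ start at $0$, and let $X'$ start at $x$ and make the same steps as $X$,
except that it skips the $j$-th block. Then $X'$ has the law $\P_x$ and is independent of
$A_j$. Put $i_0=r+(j-1)\ell\geq r$. On $A_j$ we have
\[
X'(i)=x+X(i)\ \text{ for } i\leq i_0,\qquad X'(i)=X(i+\ell)\ \text{ for } i\geq i_0 .
\]
So on $A_j\cap\{Z(t)=y\}$ the walk $X'$ lies in $x+E\subset E$ up to time $i_0$, lies in $E$
up to time $t-\ell$, and is then at $y$. This proves~\eqref{delete}.

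Let $J_t$ be the number of $j\geq1$ with $r+j\ell\leq t$, and put
\[
N_t=\sum_{j=1}^{J_t}\1_{A_j},\qquad B_t=\{N_t\leq(1-\eps)aJ_t\}.
\]
If $J_t=0$, then $B_t^c$ is empty. If $J_t\geq1$, summing~\eqref{delete} over $j$ gives
\begin{align*}
(1-\eps)aJ_t\,\P_0\bigl(Z(t)=y,\ B_t^c\bigr)&\leq\E_0\bigl(N_t;\,Z(t)=y\bigr)\\
&\leq aJ_t\,\P_x\bigl(Z(t-\ell)=y,\ t_1>r\bigr).
\end{align*}
Cancelling $aJ_t$ and summing over $t$, we find that the left side of~\eqref{cut} is at least
\[
(1-\eps)\,G(0,y)-\sum_{t\geq0}\P_0\bigl(X(t)=y,\ B_t\bigr).
\]
It remains to bound the last sum. Since $N_t$ is binomial, Hoeffding's inequality gives
$\P_0(B_t)\leq e^{-2\eps^2a^2J_t}\leq C_1^2e^{-4\gamma t}$ for some $C_1,\gamma>0$. By (B2')
we can choose $\theta>0$ with $\E_0(e^{2\theta\|X(1)\|})\leq e^{2\gamma}$, and then
$\E_0(e^{2\theta\|X(t)\|})\leq e^{2\gamma t}$. By the Cauchy--Schwarz inequality,
\[
\P_0\bigl(X(t)=y,\ B_t\bigr)\leq e^{-\theta\|y\|}\,\E_0\bigl(e^{\theta\|X(t)\|};B_t\bigr)
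\leq C_1e^{-\theta\|y\|-\gamma t}.
\]
Summing over $t$ yields~\eqref{cut}.
\end{proof}

We can now prove Theorem~\ref{th1}. Let $h(x)=\liminf_nK(x,y_n)$. Split $G(x,y)$ according to
whether $t_1>r$ or $t_1\leq r$. Lemma~\ref{lemcut} for the first part and the Markov property
at $t_1$ for the second give
\[
G(x,y)\geq(1-\eps)\,G(0,y)-Ce^{-\theta\|y\|}
+\E_x\bigl(G(X(t_1),y);\ t_1\leq r,\ t_1<\tau\bigr).
\]
Take $y=y_n$ and divide by $G(0,y_n)$. By~\eqref{subexp},
$e^{-\theta\|y_n\|}/G(0,y_n)\to0$, so Fatou's lemma yields
\[
h(x)\geq1-\eps+\E_x\bigl(h(X(t_1));\ t_1\leq r,\ t_1<\tau\bigr).
\]
Letting $\eps\to0$ and $r\to\infty$, we obtain $h\geq\1+P_Hh$. Iterating this inequality and
using~\eqref{defV}, we get $h\geq V$, which is the first assertion.

Suppose now that $\E_0(\tau)=\infty$. Fix $x\in E$ and choose $t$ with $p_t(0,x)>0$. Since
$P^tG\leq G$ and $V$ is harmonic,
\[
\sum_{z\in E}p_t(0,z)K(z,y_n)\leq1=\sum_{z\in E}p_t(0,z)V(z).
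\]
Fatou's lemma and the inequality $h\geq V$, applied to the terms $z\neq x$, give
\[
p_t(0,x)\limsup_nK(x,y_n)\leq1-\sum_{z\neq x}p_t(0,z)V(z)=p_t(0,x)V(x).
\]
Hence $K(x,y_n)\to V(x)$. \qed

\section{Proof of Theorem~\ref{th2}.}\label{s4}

\subsection{A preliminary result}
We check~\eqref{subexp} in the direction of the drift.

\begin{lemma}\label{lemlow}
Assume (B0), (B1), (B2') and $m\in\C\setminus\{0\}$. If $y_n\in E$, $\|y_n\|\to\infty$ and
$y_n/\|y_n\|\to m/\|m\|$, then~\eqref{subexp} holds.
\end{lemma}

\begin{proof}
Since $\C$ contains arbitrarily large balls, there is $v\in E$ such that the closed ball of
center $v$ and radius $1$ lies in $\C$. For all $k,t\geq0$, the closed ball of center $kv+tm$
and radius $k$ then lies in $\C$ as well. Write $y=y_n$ and put
\[
N=\bigl\lfloor\|y\|/\|m\|\bigr\rfloor,\qquad k=\bigl\lceil\|y-Nm\|+N^{2/3}\bigr\rceil .
\]
Then $k=o(\|y\|)$ and $N/k^2\to0$. By Kolmogorov's maximal inequality, for large $n$,
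\[
\P_{kv}\Bigl(\max_{t\leq N}\|X(t)-kv-tm\|\leq k\Bigr)\geq\frac12 .
\]
On this event $\tau>N$ and $\|X(N)-y\|\leq k(\|v\|+2)$. Consider the trajectories which go
from $0$ to $kv$ as in~\eqref{comm}, realize this event during the next $N$ steps, and then
go to $y$ as in~\eqref{comm}. They give
\[
G(0,y)\geq e^{-ck\|v\|}\cdot\frac12\cdot e^{-ck(\|v\|+2)}=e^{-o(\|y\|)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}
Let $\alpha=\alpha(q)$. Twisting multiplies the probability of every path from $x$ to $y$ by
$e^{\alpha\cdot(y-x)}$, so that
\be\label{twist}
G_\alpha(x,y)=e^{\alpha\cdot(y-x)}G(x,y),\qquad K(x,y)=e^{\alpha\cdot x}K_\alpha(x,y).
\ee
The twisted walk satisfies (B1), because $G_\alpha$ is finite and $\mu_\alpha$ has the same
support as $\mu$. It satisfies (B2'), because its generating function is $R(\alpha+\cdot)$.
Its drift $\nabla R(\alpha)$ is a positive multiple of $q$. None of this uses more than
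$q\in S_+$.

Since $q\in S_+^\infty$, Lemma~\ref{lemV} shows that $V_\alpha$ is finite and positive, that
$V_\alpha(x+y)\geq V_\alpha(y)$, and that $P_\alpha V_\alpha=V_\alpha$. As
$Pk_q(x)=e^{\alpha\cdot x}P_\alpha V_\alpha(x)$, assertions (1) and (2) follow.
Lemma~\ref{lemlow} and Theorem~\ref{th1}, applied to the twisted walk, give
$K_\alpha(x,y_n)\to V_\alpha(x)$. By~\eqref{twist} this is assertion (3). \qed

\section{Proof of Theorem~\ref{th3}.}\label{s5}

\subsection{Main idea of the proof}
Let the walk start at $0$, and put $M(t)=X(t)-tm$. For a real $\rho>0$ consider the stopping
time
\[
\sigma=\inf\{t\geq1:\rho m+X(t)\notin\C\}
=\inf\Bigl\{t\geq1:m+\frac{M(t)}{\rho+t}\notin\C\Bigr\}.
\]
The set $\rho m+\C\subset\C$ contains a lattice point $x$, and $x+X(t)\in\C$ for $t<\sigma$.
Thus $\E_x(\tau)\geq\E_0(\sigma)$. By Lemma~\ref{lemV}, it suffices to find one $\rho$ for
which $\E_0(\sigma)=\infty$.

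For large $\rho$ the point $M(t)/(\rho+t)$ is small, so only the shape of $\C$ near $m$
matters. If $m\in\partial\C$, this shape is almost a half-space. We use a quadratic function
of $M(t)$ which increases in mean before time $\sigma$, but is non-positive at every exit
point close to $m$.

\subsection{Preliminary results}
The first lemma controls the exit points far from $m$.

\begin{lemma}\label{lemtail}
For every $\eps>0$,
\[
\Delta(\eps,\rho):=\sum_{t\geq1}\E_0\bigl(\|M(t)\|^2;\ \|M(t)\|>\eps(\rho+t)\bigr)
\longrightarrow0\quad\text{as }\rho\to\infty .
\]
\end{lemma}

\begin{proof}
Expand the eighth power of a coordinate of $M(t)$. A product of centered steps has mean zero
unless each step occurring in it occurs at least twice, and there are $O(t^4)$ such products.
Hence $\E_0(\|M(t)\|^8)\leq Ct^4$, and
\[
\Delta(\eps,\rho)\leq\sum_{t\geq1}\frac{Ct^4}{\eps^6(\rho+t)^6}\leq\frac{C}{\eps^6\rho}.
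\qedhere
\]
\end{proof}

The second lemma is the only place where smoothness is used. Call a unit vector $\nu$ an
\emph{inner normal} at $m\in\partial\C$ if $\nu\cdot m=0$ and $\nu\cdot w\geq0$ for all
$w\in\C$. One exists because $\C$ is a convex cone.

\begin{lemma}\label{lemgeo}
Let $\partial S_+$ be $C^1$, let $m\in\partial\C\setminus\{0\}$, and let $\nu$ be an inner
normal at $m$. For every $\delta>0$ there is $\eps>0$ such that
\[
m+z\notin\C\ \text{ and }\ \|z\|\leq\eps\quad\Longrightarrow\quad\nu\cdot z\leq\delta\|z\| .
\]
\end{lemma}

\begin{proof}
Near $m$, the set $\partial\C$ is a $C^1$ hypersurface, and any inner normal at $m$ is
orthogonal to its tangent hyperplane. The vector $-\nu$ is not an inner normal, since $\C$ has
interior points. So $\nu$ is the only one.

If $m+z\notin\C$, separation provides a unit vector $\nu_z$ with $\nu_z\cdot w\geq0$ for all
$w\in\C$ and $\nu_z\cdot(m+z)<0$. Then $0\leq\nu_z\cdot m<-\nu_z\cdot z\leq\|z\|$. Thus every
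limit point of $\nu_z$ as $z\to0$ is an inner normal at $m$, and so $\nu_z\to\nu$. Since
$\nu_z\cdot z<0$, we get $\nu\cdot z\leq\|\nu-\nu_z\|\,\|z\|\leq\delta\|z\|$ for small $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}
Suppose first that $\C$ contains a closed ball of center $m$ and radius $\eps>0$. For
$\rho\geq1/\eps$, on $\{\sigma<\infty\}$ we have $\|M(\sigma)\|>\eps(\rho+\sigma)\geq1$. So
$\P_0(\sigma<\infty)\leq\Delta(\eps,\rho)<1$ for large $\rho$, and $\E_0(\sigma)=\infty$.

Suppose now that $m\in\partial\C$, with inner normal $\nu$, and let $\xi=M(1)$. The variable
$\nu\cdot\xi=\nu\cdot X(1)$ is centered. It is not almost surely zero, because by (B1) the
walk can reach the interior of $\C$. Hence $b=\E_0\bigl((\nu\cdot\xi)_+^2\bigr)>0$, where
$s_+=\max(s,0)$. Define $\delta\in(0,1)$ and a function $f$ by
\[
\delta^2\,\E_0(\|\xi\|^2)=b/2,\qquad f(z)=(\nu\cdot z)_+^2-\delta^2\|z\|^2 .
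\]
For $s\geq0$ and $w\in\R$ we have $(s+w)_+^2\geq s^2+2sw+w_+^2$. Indeed, this is an equality
if $w\geq0$, and it follows from convexity if $w<0$. Consequently,
\[
\E_0\bigl(f(z+\xi)\bigr)\geq f(z)+b-\delta^2\,\E_0(\|\xi\|^2)=f(z)+b/2
\quad\text{whenever }\nu\cdot z\geq0 .
\]
For $t<\sigma$ we have $\nu\cdot M(t)=\nu\cdot(\rho m+X(t))\geq0$. It follows that
\be\label{sub}
\E_0\bigl(f(M(t\wedge\sigma))\bigr)\geq\frac b2\,\E_0(t\wedge\sigma)\geq\frac b2,
\qquad t\geq1 .
\ee

Take $\eps$ from Lemma~\ref{lemgeo} for this $\delta$, and then $\rho$ so large that
$\Delta(\eps,\rho)<b/2$. Assume that $\E_0(\sigma)<\infty$. Since
\[
\E_0\bigl(\|M(t\wedge\sigma)\|^2\bigr)=\E_0(\|\xi\|^2)\,\E_0(t\wedge\sigma),
\]
the martingale $M(t\wedge\sigma)$ is bounded in $L^2$, so it converges to $M(\sigma)$ almost
surely and in $L^2$. As $|f(z)|\leq\|z\|^2$, we may pass to the limit in~\eqref{sub} and get
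$\E_0(f(M(\sigma)))\geq b/2$. On the other hand, Lemma~\ref{lemgeo} with
$z=M(\sigma)/(\rho+\sigma)$ shows that $f(M(\sigma))\leq0$ unless
$\|M(\sigma)\|>\eps(\rho+\sigma)$. Therefore
\[
\E_0\bigl(f(M(\sigma))\bigr)
\leq\E_0\bigl(\|M(\sigma)\|^2;\ \|M(\sigma)\|>\eps(\rho+\sigma)\bigr)
\leq\Delta(\eps,\rho)<b/2 .
\]
This contradiction proves that $\E_0(\sigma)=\infty$. \qed

\section{Proof of Theorem~\ref{th4}.}\label{s6}

Let $q\in S_+$. We saw in Section~\ref{s4} that the walk twisted by $\alpha(q)$ satisfies
(B1) and (B2'), and that its drift is a positive multiple of $q\in\C$. Theorem~\ref{th3}
applied to this walk gives $q\in S_+^\infty$. Thus $S_+^\infty=S_+$, and Theorem~\ref{th2}
gives the remaining assertions. \qed

\end{document}
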